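\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}

\title{Truthful, Envy-Free and Pareto Optimal Mechanisms\\ for Asymptotic Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ indivisible items among $n$ agents with random additive valuations. Garg, Narayan and Shen recently gave a mechanism that is truthful in expectation and, when $m=\Omega(n\log n)$, envy-free with high probability. They asked whether Pareto optimality can be achieved as well, and whether a truthful mechanism can divide $\Theta(n)$ chores without envy.

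We answer both questions. Our main result is a prior-free, polynomial-time mechanism that is truthful in expectation and always allocates every item. For i.i.d.\ values with density bounded above and below, its output is exactly envy-free and exactly Pareto optimal with probability tending to one as $n\to\infty$, provided $m\ge 20\,n\log n/\log\log n$. This number of items is optimal up to a constant factor, even for envy-freeness alone. The method extends to known correlated distributions in which no agent is a leading contender for many items. Some such condition is needed: the three properties are incompatible already for two agents with uniform values. For chores, we give a truthful mechanism that is envy-free with high probability once $m\ge4n$.
\end{abstract}

\section{Introduction}

A procedure for dividing indivisible items should be fair, it should be efficient, and it should give nobody a reason to lie. The standard forms of these requirements are \emph{envy-freeness} (EF), \emph{Pareto optimality} (PO) and \emph{truthfulness}. In the worst case they conflict sharply. For two additive agents, truthfulness and efficiency force a dictatorship \cite{Sch}. A randomized mechanism that is truthful in expectation and always Pareto optimal cannot even bound envy by a fixed number of items \cite{BT}.

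Asymptotic fair division asks what is possible when values are random. Dickerson et al.\ \cite{DGKPS} showed that giving each item to an agent who values it most, which is Pareto optimal, is also envy-free with high probability when $m=\Omega(n\log n)$. For i.i.d.\ values, Manurangsi and Suksompong \cite{MS20,MS21} showed that the threshold for envy-freeness is $\Theta(n\log n/\log\log n)$. The procedures behind these results can be manipulated, and the existence of a truthful one was raised as a question in \cite{MS17}.

Two recent papers bring incentives into this setting. Garg, Narayan and Shen \cite{GNS} achieve truthfulness in expectation and envy-freeness with $m=\Omega(n\log n)$, even for correlated agents. They give no efficiency guarantee, and ask whether Pareto optimality can be added. Halpern, Psomas and Zhang \cite{HPZ} make the combination of fairness, efficiency and truthfulness their main question. With dominant strategies they obtain envy-freeness and a constant fraction of the optimal welfare. Under the weaker requirement of Bayesian incentive compatibility they obtain envy-freeness and $(1-\varepsilon)$-approximate efficiency. Neither paper reaches Pareto optimality, which can be destroyed by a single misplaced item. Can all three properties hold exactly?

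\subsection{Our Results}

We introduce the Picking and In-Kind Auction (PIKA) Mechanism.

\medskip\noindent\textbf{Main Result (informal).} \emph{The PIKA Mechanism is truthful in expectation on all profiles, allocates every item, runs in polynomial time and uses no prior. For i.i.d.\ values with density bounded above and below, and $m\ge20\,n\log n/\log\log n$, its output is envy-free and Pareto optimal with probability $1-o(1)$ as $n\to\infty$.}

\medskip The formal statements are Theorems~\ref{thm:tie} and~\ref{thm:main}. If $m$ is not nearly divisible by $n$, then below a constant multiple of $n\log n/\log\log n$ envy-free allocations are unlikely to exist at all \cite{MS20}. So truthfulness and Pareto optimality together cost at most a constant factor in the number of items. We prove three further results.

\begin{itemize}
\item \textbf{Correlated agents} (Theorem~\ref{thm:corr}). For a known joint distribution and large $m$, the three properties hold with probability $1-O(\rho)$. Here $\rho$ is the largest probability with which one agent is among the top three contenders for an item. It tends to zero with $n$ for exchangeable values, and for independent non-identical values with bounded densities.
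\item \textbf{Chores} (Theorem~\ref{thm:chores}). A truthful mechanism is envy-free with high probability for all $m\ge4n$. This matches the $\Theta(n)$ existence threshold of \cite{MS26} and answers a second question of \cite{GNS}.
\item \textbf{Impossibility} (Theorem~\ref{thm:neg}). For two agents with uniform values, every mechanism that is truthful in expectation fails to be envy-free and Pareto optimal with constant probability. For every $n$, the same holds for some distribution allowed in \cite{GNS}.
\end{itemize}

The Pareto optimality question of \cite{GNS} thus has a negative answer in the full generality of their model, and a positive answer when there is enough competition.

\subsection{Additional Related Work}

Bai and G\"olz \cite{BG} obtain EF and PO allocations for non-identical independent agents by maximizing weighted welfare. Worst-case share guarantees under truthfulness in expectation are studied in \cite{BFM,MTW}. C\'ordoba and Hammond \cite{CH} and Hashimoto \cite{Has} approximate efficient outcomes in large economies under strong incentive constraints. Jackson and Sonnenschein \cite{JS} obtain approximate efficiency in Bayesian equilibrium by linking many decisions.

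Several of our ingredients are classical. We use second-price auctions \cite{Vic}, a random agent who absorbs the surplus \cite{GL,Fal}, parameters estimated from excluded agents \cite{GHKSW}, and serial dictatorship with quotas \cite{Pap}, which is also used in \cite{HPZ}. Pricing items against normalized values appears in \cite{GC}, and charging agents in shares of the goods appears in \cite{CGG}.

\section{Preliminaries}

There are agents $N=[n]$ and items $M=[m]$. Agent $i$ has a value $v_{ij}\ge0$ for item $j$, and $v_i(S)=\sum_{j\in S}v_{ij}$. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$. A \emph{fractional allocation} is a matrix $x\ge0$ with $\sum_ix_{ij}=1$ for all $j$.

An allocation is EF if $v_i(A_i)\ge v_i(A_k)$ for all $i,k$. It is PO if no allocation is at least as good for everyone and better for someone. It is \emph{fractionally Pareto optimal} (fPO) if no fractional allocation is such an improvement. An allocation maximizing $\sum_i\lambda_iv_i(A_i)$ for positive weights $\lambda_i$ is fPO, and hence PO.

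\subsection{Asymptotic Fair Division}

The vectors $(v_{1j},\dots,v_{nj})$, $j\in M$, are independent draws from a distribution $\D$ on $[0,1]^n$. In the \emph{i.i.d.\ model} of \cite{MS21}, all $nm$ values are independent with a common density lying in $[\alpha,\beta]$ throughout $[0,1]$, where $0<\alpha\le1\le\beta$. In this model asymptotic notation refers to $n\to\infty$ and may hide dependence on $\alpha,\beta$. We use the following standard bounds (Bernstein, Chernoff, and the volume of a simplex).

\begin{lemma}\label{lem:tail}
Let $y>0$. If $X$ is a sum of independent $[0,1]$-valued variables, then
\[\Pr[|X-\E X|\ge y]\le2e^{-y^2/(2\E X+y)}\qquad\text{and}\qquad\Pr[X\ge y]\le(e\,\E X/y)^y.\]
If $X$ is a sum of $r$ independent nonnegative variables with densities at most $\beta$, then $\Pr[X\le y]\le(e\beta y/r)^r$.
\end{lemma}

\subsection{Truthfulness in Expectation}

A mechanism maps reports to a random allocation. It is \emph{truthful in expectation} (TIE) if, for every true valuation and all reports of the others, reporting truthfully maximizes an agent's expected value. The expectation is over the mechanism's coins only, so this is a dominant-strategy requirement that does not involve $\D$. It depends only on the marginals $x_{ij}=\Pr[j\in A_i]$. We call a fractional rule \emph{truthful} if it satisfies the same inequalities. An average of truthful rules is truthful.

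\section{Technical Overview of the PIKA Mechanism}

\subsection{Efficiency: Rounding with One Coin}

Truthfulness concerns marginals, whereas EF and PO concern the realized allocation. It is therefore enough to find a truthful fractional rule that is close to a good allocation \emph{on every item}.

\begin{lemma}\label{lem:round}
Given a fractional allocation $x$, one can efficiently sample an allocation with marginals $x$ so that the following holds for every $\theta>1/2$. With probability at least $\theta$, we have $j\in A_i$ simultaneously for all pairs with $x_{ij}\ge\theta$.
\end{lemma}
\begin{proof}
For each item $j$, cut $[0,1)$ into consecutive intervals of lengths $x_{1j},\dots,x_{nj}$, longest first. Draw a single uniform $U\in[0,1)$, and give each item to the agent whose interval contains $U$. The marginals are $x$, and the stated event holds whenever $U<\theta$.
\end{proof}

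\subsection{Truthfulness: Paying in Kind}

Lemma~\ref{lem:round} leaves us an $o(1)$ share of every item to spend on incentives. We use it as money. Each bidder names her $K$ favorite items, and her unit of currency is that bundle. After her values are divided by her value for this bundle, her utility is quasi-linear, and second-price auctions can be run item by item. She receives her unspent budget as a share of her $K$ items. A random agent, the \emph{sink}, stays out of the auction and receives whatever is left.

The choice of $K$ matters. Normalizing by the value of all items perturbs bids by about $m^{-1/2}$. Unless $m\gg n^2$, this swamps the gap of about $1/n$ between the two highest values for an item. The value of a smaller set of favorite items is much more concentrated.

\subsection{Feasibility: The Stability Test}

Budgets are about as large as whole bundles, so only an $o(1)$ fraction of them can be paid out. Bidders typically spend almost everything, but the mechanism must be feasible on all profiles. We therefore admit a bidder only if the \emph{other} bidders' reports pass a test. She cannot influence her own test. The test is designed so that any two admitted bidders jointly certify that the payouts are feasible.

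Finally, spending is concentrated only if each bidder wins many more items than the logarithm of the number of bidders. When $m$ is small, most agents simply pick their items in turn, and only the last few bid. In that regime every agent values her items so highly that no Pareto improvement can change the size of a bundle.

\section{The PIKA Mechanism}

\subsection{The In-Kind Auction}

The auction has a set $H$ of bidders, a set $J$ of items, an integer $1\le K\le|J|$, weights $w_i>0$, budgets $B_i\ge0$ and a tolerance $\eta>0$. None of these may depend on the reports of $H$.

Let $T_i$ consist of the $K$ items of $J$ that $i$ values most, with ties broken by index. Put $\bar v_{ij}=v_{ij}/v_i(T_i)$, or $0$ if $v_i(T_i)=0$. Her \emph{bid} on $j$ is $w_i\bar v_{ij}$. We write $S\sm k$ for $S\sm\{k\}$. For a set $S$ of bidders and $k\in S$, define her prices, winning set, bill and change by
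\begin{align*}
p_{kj}(S)&=\frac1{w_k}\max_{l\in S\sm k}w_l\bar v_{lj},& W_k(S)&=\{j\in J:\bar v_{kj}>p_{kj}(S)\},\\
\pi_k(S)&=\sum_{j\in W_k(S)}p_{kj}(S),& c_k(S)&=\max\{0,B_k-\pi_k(S)\}.
\end{align*}
An empty maximum is zero. The sets $W_k(S)$, $k\in S$, are disjoint. Removing a rival weakly lowers $k$'s prices and weakly enlarges her winning set.

\begin{definition}
A set $S$ is \emph{stable} if, for every $j\in J$ and $l\in S$,
\[\text{\rm(S1)}\ \sum_{k\in S:\,j\in T_k}c_k(S)\le\eta,\qquad
\text{\rm(S2)}\ \sum_{k\in S\sm l:\,j\in T_k}\bar v_k\bigl(W_k(S\sm l)\sm W_k(S)\bigr)\le\eta.\]
\end{definition}

\noindent\textbf{Algorithm 1 (In-Kind Auction).} Let $\varepsilon=2\eta+2\max_kB_k$.
\begin{enumerate}
\item Bidder $i$ is \emph{active} if $H\sm i$ is stable. Inactive bidders receive nothing.
\item An active bidder $i$ buys the items of $W_i(H)$ at prices $p_{ij}(H)$, free items first and then in decreasing order of $\bar v_{ij}/p_{ij}(H)$. She stops when the items or her budget run out, possibly in the middle of an item. Let $z_i\in[0,1]^J$ be her purchase. Her unspent budget is $c_i(H)$.
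\item She receives $y_i=\bigl(z_i+c_i(H)\one_{T_i}\bigr)/(1+\varepsilon)$.
\end{enumerate}

\begin{lemma}\label{lem:auction}
The auction is truthful, and $\sum_{i\in H}y_{ij}\le1$ for every $j$ on every profile. If $i$ is active and $\pi_i(H)\le B_i$, then $y_{ij}\ge1/(1+\varepsilon)$ for all $j\in W_i(H)$.
\end{lemma}
\begin{proof}
The last claim is immediate. For truthfulness, fix the other reports. They determine whether $i$ is active, and they determine her prices $p_i$. Suppose she is active and $v_i(T_i)>0$, since otherwise every report is worth zero to her. Any report gives her $(z+c\one_T)/(1+\varepsilon)$ with $z\in[0,1]^J$, $|T|=K$ and $c=B_i-p_i\cdot z\ge0$. Its true value is at most
\[\frac{v_i(T_i)}{1+\varepsilon}\Bigl(B_i+\sum_{j\in J}(\bar v_{ij}-p_{ij})z_j\Bigr),\]
with equality if $T=T_i$. Maximizing this subject to $p_i\cdot z\le B_i$ is a fractional knapsack problem. Step 2 is its greedy solution, so the truthful report is optimal.

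For feasibility, fix $j$. Disjointness of the winning sets gives $\sum_iz_{ij}\le1$. It remains to bound by $\varepsilon$ the total change of the active bidders $k$ with $j\in T_k$. This is clear if at most one bidder is active. Otherwise take two active bidders $i,i'$, and let $k\in H\sm\{i,i'\}$. Put $X=W_k(H\sm i)\sm W_k(H)$. Then
\[\pi_k(H)\ge\sum_{e\in W_k(H)}p_{ke}(H\sm i)\ge\pi_k(H\sm i)-\bar v_k(X).\]
On an item of $X$, bidder $k$ strictly outbids everyone except $i$. Hence $X\subseteq W_k(H\sm\{i,i'\})\sm W_k(H\sm i')$, and
\[c_k(H)\le c_k(H\sm i)+\bar v_k\bigl(W_k(H\sm\{i,i'\})\sm W_k(H\sm i')\bigr).\]
Sum over all such $k$ with $j\in T_k$. The first terms add up to at most $\eta$, by (S1) for $H\sm i$. The second terms add up to at most $\eta$, by (S2) for $H\sm i'$ with $l=i$. Bidders $i$ and $i'$ contribute at most $2\max_kB_k$.
\end{proof}

\subsection{The Mechanism}

Let $t=\lfloor m/n\rfloor$ and $g=\min\{n,t^2\}$. If $g<5$, divide every item equally and round by Lemma~\ref{lem:round}. Otherwise set
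\[L=\min\{g,\lceil\sqrt t\,\rceil\},\qquad K=Lt,\qquad\eta=1/\lfloor g^{1/30}\rfloor.\]
Agents $1,\dots,n-g$ are \emph{pickers}. The others form the set $G$ of \emph{bidders}.

\medskip\noindent\textbf{Algorithm 2 (The PIKA Mechanism).}
\begin{enumerate}
\item In order, each picker $i$ takes her favorite remaining items: $t+1$ of them if $i\le m-nt$, and $t$ otherwise. Let $J$ be the set of items left, so $gt\le|J|\le g(t+1)$.
\item For each ordered pair $(s,u)$ of distinct bidders, run Algorithm 1 on $H=G\sm\{s,u\}$ and $J$, with unit weights and the common budget
\[B=(1+\eta^2)\,t\,\max_{j\in J}\bar v_{uj}.\]
Agent $u$ receives nothing. The sink $s$ receives all of $J$ that the auction leaves over.
\item Let $x$ consist of the picks and the average of these $g(g-1)$ fractional allocations of $J$. Round $x$ by Lemma~\ref{lem:round}.
\end{enumerate}

\begin{remark}
There are fewer than $n^2$ auctions. Each needs at most $n$ stability tests and $n$ greedy purchases, so the running time is polynomial.
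\end{remark}

\begin{theorem}\label{thm:tie}
The PIKA Mechanism is truthful in expectation and always allocates every item.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:auction}, $x$ is a fractional allocation. A truthful picker gets a best bundle of her prescribed size from a set she cannot influence. A bidder cannot influence $J$. When she is $s$ or $u$, her share does not depend on her report. Otherwise she cannot influence the auction's parameters, and Lemma~\ref{lem:auction} applies. Averaging and rounding preserve truthfulness.
\end{proof}

\subsection{Typicality}

For the rest of this section we work in the i.i.d.\ model with $m\ge20\,n\log n/\log\log n$. Then $t,g\to\infty$, and we assume that $n$ is large. Put $\sigma=\eta^3$ and $h=\sigma/g$. Since $g\le t^2$,
\[\sigma\ge t^{-1/5},\qquad|J|\le2t^3,\qquad L\ge g^{1/4}.\]
The set $J$ depends only on the pickers, so the bidders' values on $J$ are i.i.d.

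Let $\tau$ be the number that a value exceeds with probability $\kappa=K/|J|$, and let $\nu=K\,\E[v\mid v>\tau]$. Note that $\kappa\le L/g$ and $\nu\ge\alpha K/2$. For $k\in S\subseteq G$, write $Y_j=\max_{l\in S\sm k}v_{lj}$. Define the \emph{clear} and \emph{possible} wins of $k$ by
\[C_k(S)=\{j\in J:v_{kj}>Y_j+h,\ Y_j\ge1-\sigma\},\qquad P_k(S)=\{j\in J:v_{kj}\ge Y_j-h\}.\]

\begin{definition}
A profile is \emph{typical} if the following hold.
\begin{enumerate}
\item[\rm(A1)] $|v_i(T_i)-\nu|\le h\nu/3$ for all $i\in G$.
\item[\rm(A2)] Every item lies in $T_i$ for at most $2L$ bidders $i$.
\item[\rm(A3)] Every bidder values some item of $J$ at $1-\sigma$ or more.
\item[\rm(A4)] $|C_k(S)|\ge(1-2\beta\sigma)t$ and $|P_k(S)|\le(1+2\beta\sigma)t$ whenever $k\in S\subseteq G$ and $|S|\ge g-4$.
\item[\rm(A5)] If $g<n$, every picker values each of her picks at $1-\frac1{4t}$ or more, and every item of $J$ is worth at least $1-\frac1{8t}$ to some bidder.
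\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
The profile is typical with probability $1-t^{-\omega(1)}$.
\end{lemma}
\begin{proof}
Apart from the pickers in (A5), only $t^{O(1)}$ events are involved. It suffices to show that each fails with probability $t^{-\omega(1)}$.

(A1). Let $\tau'$ be the number that a value exceeds with probability $\min\{1,2\kappa\}$. Then $1-\tau\le\kappa/\alpha$ and $1-\tau'\le2\kappa/\alpha$. Let $R$ count the items of $J$ with $v_{ij}>\tau$, and let $Z=\sum_{j\in J}\max\{0,v_{ij}-\tau\}$. Then $\E R=K$ and $K\tau+\E Z=\nu$. Also, $\alpha Z/\kappa$ is a sum of independent $[0,1]$-valued variables and has mean at most $K$. By Lemma~\ref{lem:tail}, with the required probability,
\[|R-K|\le\sqrt K\log t,\qquad|Z-\E Z|\le(\kappa/\alpha)\sqrt K\log t,\]
and at least $K$ values exceed $\tau'$.

The quantities $v_i(T_i)-K\tau$ and $Z$ are sums of $v_{ij}-\tau$ over the top $K$ and top $R$ items respectively. They differ in $|R-K|$ terms, each of absolute value at most $1-\tau'$. Therefore
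\[\frac{|v_i(T_i)-\nu|}{\nu}=O\Bigl(\frac{\kappa\log t}{\sqrt K}\Bigr)=O\Bigl(\frac{\log t}{g}\sqrt{L/t}\Bigr)=O\Bigl(\frac{\log t}{g\,t^{1/4}}\Bigr)=o(h).\]

(A2). This is trivial if $L=g$. Otherwise $L\ge\sqrt t$. The sets $T_i$ are independent uniform $K$-subsets of $J$, so the count is binomial with mean $g\kappa\le L$. It exceeds $2L$ with probability $e^{-\Omega(L)}$.

(A3). The failure probability is at most $(1-\alpha\sigma)^{|J|}\le e^{-\alpha t^{4/5}}$.

(A4). We have $\Pr[v_{kj}>Y_j]=1/|S|$, and shifting $Y_j$ by $h$ changes this by at most $\beta h$. Also $\Pr[Y_j<1-\sigma]\le(1-\alpha\sigma)^{g-5}=o(h)$. Both sets therefore have binomial size with mean $(1\pm(\beta+o(1))\sigma)t$. A deviation of $\sigma t/2$ has probability $e^{-\Omega(t^{3/5})}$.

(A5). Here $g=t^2$. A picker faces some number $r\ge gt$ of items, and her values are independent of which items these are. The number worth at least $1-\frac1{4t}$ to her is binomial with mean at least $\alpha r/(4t)\ge2(t+1)$. It is below $t+1$ with probability $e^{-\Omega(r/t)}$. The values of $r$ for different pickers are at least $t$ apart, so these probabilities sum to $e^{-\Omega(g)}$. An item of $J$ fails the second condition with probability at most $e^{-\alpha g/(8t)}=e^{-\alpha t/8}$.
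\end{proof}

Each bid is non-atomic, being strictly increasing in $v_{ij}$ given the other values of $i$. Bids of different bidders are independent, so almost surely none tie. Let $A^*$ be the allocation that gives the pickers their picks and gives $W_i(G)$ to each bidder $i$.

\begin{lemma}\label{lem:output}
On a typical profile without ties, the mechanism outputs $A^*$ with probability $1-O(\eta)$.
\end{lemma}
\begin{proof}
By (A1), the numbers $v_i(T_i)$ are within a factor $1+h$ of each other. Values are at most $1$, so
\begin{equation}\label{eq:sandwich}
C_k(S)\subseteq W_k(S)\subseteq P_k(S).
\end{equation}
Every bid is at most $(1+O(\sigma))/\nu$, and every price on $C_k(S)$ is at least $(1-O(\sigma))/\nu$. With (A4) and (A3) this gives, for $|S|\ge g-4$ and every $u$,
\[\pi_k(S)=(1\pm O(\sigma))\frac t\nu,\qquad B=(1+\eta^2)(1\pm O(\sigma))\frac t\nu.\]
Now $\sigma=\eta^3$ and $t/\nu=O(1/L)$. Hence $\pi_k(S)\le B$ and $c_k(S)=O(\eta^2/L)$.

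Take $S=H\sm i$, which has $g-3$ members. By (A2), the sums in (S1) and (S2) have at most $2L$ terms. The first sum is thus $O(\eta^2)$. By \eqref{eq:sandwich} and (A4), the set $W_k(S\sm l)\sm W_k(S)$ has at most $4\beta\sigma t$ items. So each term of the second sum is $O(\sigma/L)$, and that sum is $O(\sigma)$. Both sums are below $\eta$, and every bidder in every auction is active.

Moreover, $\varepsilon=2\eta+O(1/L)=O(\eta)$. Since $W_i(G)\subseteq W_i(H)$ when $i\in H$, Lemma~\ref{lem:auction} gives $x_{ij}\ge(1-2/g)(1-O(\eta))=1-O(\eta)$ for all $j\in W_i(G)$. Lemma~\ref{lem:round} finishes the proof.
\end{proof}

\subsection{Pareto Optimality and Envy-Freeness}

\begin{theorem}\label{thm:main}
In the i.i.d.\ model with $m\ge20\,n\log n/\log\log n$, the output of the PIKA Mechanism is envy-free and Pareto optimal with probability $1-O(g^{-1/30})=1-o(1)$.
\end{theorem}
\begin{proof}
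By Lemmas~\ref{lem:typical} and~\ref{lem:output}, it suffices to study $A^*$ on typical profiles. We ignore ties, which have probability zero.

\emph{Pareto optimality.} Among allocations of $J$ to $G$, the one in $A^*$ maximizes $\sum_{i\in G}v_i(A_i)/v_i(T_i)$. If $g=n$, this shows that $A^*$ is fPO.

Let $g=t^2<n$. By \eqref{eq:sandwich}, the winner of an item values it within $h\le1/t^2$ of the highest value in $G$. So by (A5), every agent values each of her items at $1-\frac1{4t}$ or more. Bundles have at most $2t$ items, and therefore $v_i(A_i^*)>|A_i^*|-1$ for every $i$.

Suppose $A$ is at least as good as $A^*$ for everyone. Then $|A_i|\ge|A_i^*|$ for all $i$, so all sizes are equal. The first picker holds her unique best bundle of that size, so $A_1=A_1^*$. By induction every picker keeps her bundle. The bidders then divide $J$ among themselves, and the maximizing property above rules out a strict gain.

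\emph{Envy-freeness.} By (A4), (A5) and \eqref{eq:sandwich}, every agent values her own bundle at $(1-3\beta\sigma)t$ or more. Fix $i\ne k$. Let $Q=A_k^*$ if $k$ is a picker, and $Q=P_k(G\sm i)$ if $k$ is a bidder. On a typical profile, $A_k^*\subseteq Q$ and $|Q|\le r:=\lfloor(1+2\beta\sigma)t\rfloor$.

We now bound $v_i(Q)$ without conditioning on typicality. If $i$ is a bidder, or picks after $k$, then $Q$ is independent of $v_i$. Otherwise $i$ is a picker who precedes $k$. Condition on the values of the other agents, on the items $i$ picks, and on her values for those items. This determines $Q$. Her values on $Q$ are then independent draws conditioned to lie below her worst pick.

In both cases her values on $Q$ are stochastically dominated by fresh independent draws $X_1,X_2,\dots$. Thus the probability that the profile is typical and $i$ envies $k$ is at most
\[\Pr\Bigl[\sum_{a=1}^rX_a>(1-3\beta\sigma)t\Bigr]\le\Pr\Bigl[\sum_{a=1}^r(1-X_a)\le5\beta\sigma t\Bigr]\le(5e\beta^2\sigma)^t,\]
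by Lemma~\ref{lem:tail}. If $g=n$, then $t\ge\sqrt n$ and this is at most $2^{-\sqrt n}$. If $g=t^2$, then $\sigma=O(t^{-1/5})$ and it is at most $t^{-t/6}$. Since $t\log t\ge19\log n$ for large $n$, both bounds are at most $n^{-3}$. A union bound over pairs adds only $1/n$ to the failure probability.
\end{proof}

\section{Extensions to Correlated Values and Chores}

\subsection{Correlated Values}

Let $\D$ be a known distribution with means $\mu_i\ge\mu>0$. We assume that it is \emph{pairwise continuous}: for $i\ne k$, the law of $(v_i,v_k)$ restricted to $(0,1]^2$ has a density.

We use the Eisenberg--Gale weights \cite{EG}, namely the vector $\lambda>0$ minimizing $\E[\max_i\lambda_iv_i]-\sum_i\log\lambda_i$. This function is strictly convex, and it tends to infinity at the boundary of the orthant and at infinity, so it has a unique minimizer. It is differentiable because positive weighted values almost never tie. Let $E_i$ be the event that $\lambda_iv_i$ is the strict maximum. The first-order conditions give, for $k\ne i$,
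\begin{equation}\label{eq:eg}
\lambda_i\E[v_i\one_{E_i}]=1=\lambda_k\E[v_k\one_{E_k}]>\lambda_i\E[v_i\one_{E_k}].
\end{equation}
Define
\[\rho=\max_i\Pr[\,v_i>0\text{ and at most two agents $k$ have }\lambda_kv_k>\lambda_iv_i\,].\]

\begin{theorem}\label{thm:corr}
For every such $\D$ there is a TIE mechanism that allocates every item and, for all sufficiently large $m$, outputs an EF and fPO allocation with probability at least $1-16\rho/\mu$.
\end{theorem}
\begin{proof}
Put $\gamma=\rho/\mu$, and assume $\gamma<1/16$. Some agent is on top whenever $v_1>0$, so $n\rho\ge\mu$ and $1/n\le\gamma$. For each sink $s$, run Algorithm 1 with $H=N\sm s$, $J=M$, $K=m$, $w_i=\lambda_i\mu_i$, $\eta=2\gamma$ and $B_i=b_i+\gamma/(2n)$, where
\[b_i=\frac{\E\bigl[Y_i\one\{\lambda_iv_i>Y_i\}\bigr]}{\lambda_i\mu_i}\le\gamma,\qquad Y_i=\max_{l\in H\sm i}\lambda_lv_l.\]
Give the remainder to $s$, average over $s$, and round by Lemma~\ref{lem:round}. This is TIE by Lemma~\ref{lem:auction}.

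The following statements hold with probability tending to one as $m\to\infty$. Since $v_i(M)/m\to\mu_i$, bids equal $(1+o(1))\lambda_iv_{ij}/m$, and $\bar v_{ij}\le(1+o(1))/(\mu m)$. By pairwise continuity, bids and weighted values order the agents identically on all but $o(m)$ items. Moreover no two positive bids on an item tie, because, given the other items, a tie confines $(v_{ij},v_{kj})$ to a curve. The law of large numbers gives $\pi_i(H)=b_i+o(1)\le B_i$.

Let $X_l$ be the set of items on which $l$ bids positively and is outbid by at most two agents of $N$. Then $|X_l|\le(\rho+o(1))m$, so $\sum_{j\in X_l}\max_k\bar v_{kj}\le\gamma+o(1)$.

Take $S=H\sm i$. Removing $i$ lowers the price of an item of $W_k(H)$ only if that item lies in $X_i$, and then by at most $\bar v_{kj}$. Hence
\[\sum_{k\in S}c_k(S)\le\sum_{k\in S}c_k(H)+\gamma+o(1)\le3\gamma/2+o(1),\]
which gives (S1). For $l\in S$, the sets $W_k(S\sm l)\sm W_k(S)$ are disjoint subsets of $X_l$, which gives (S2). So all bidders are active.

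Since $\varepsilon\le7\gamma$, each item of positive value goes to its highest bidder in $N$ with share at least $(1-1/n)/(1+7\gamma)\ge1-8\gamma>1/2$. By Lemma~\ref{lem:round}, with probability at least $1-8\gamma$ all these items go to their highest bidders. Such an allocation maximizes $\sum_iw_iv_i(A_i)/v_i(M)$, so it is fPO. It satisfies $v_i(A_k)/m=\E[v_i\one_{E_k}]+o(1)$, so it is EF by \eqref{eq:eg}.
\end{proof}

\begin{corollary}
If $\D$ is exchangeable, then $\rho\le3/n$. If the values are independent with densities at most $\beta$, not necessarily identical, then $\rho=n^{-\Omega(1)}$ for fixed $\beta$.
\end{corollary}
\begin{proof}
In the exchangeable case the weights are equal, and the claim follows by symmetry.

In the independent case $\mu_i\ge1/(2\beta)$. Summing \eqref{eq:eg} gives $\E[\max_i\lambda_iv_i]=n$, so some $\lambda_k\ge n$. For $i\ne k$, the event $E_i$ requires $v_k<\lambda_i/n$. Hence $1\le\lambda_i\Pr[E_i]\le\beta\lambda_i^2/n$, and all weights are at least $\sqrt{n/\beta}$. Both $v_i$ and $\Pr[E_i\mid v_i]$ increase with $v_i$, so $\Pr[E_i]\le\E[v_i\one_{E_i}]/\mu_i=O(n^{-1/2})$.

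Choose $y$ with $\Pr[\max_i\lambda_iv_i\le y]=n^{-1/4}$, and let $q_i=\Pr[\lambda_iv_i>y]$. Then $q_in^{-1/4}\le\Pr[E_i]$, so $q_i=O(n^{-1/4})$. As $\prod_i(1-q_i)=n^{-1/4}$, we get $\sum_iq_i\ge(\log n)/5$ for large $n$. If $i$ is in the top three, then either $\lambda_iv_i>y$, or at most two other agents exceed $y$. Both events have probability $n^{-\Omega(1)}$, the second by Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Chores}

Now item $j$ has a cost $d_{ij}\ge0$ for agent $i$, and all preferences are reversed. Costs follow the i.i.d.\ model. Envy-free allocations exist with high probability for $m\ge2n$, and fail to exist with high probability for $m\le1.1n$ \cite{MS26}.

\begin{theorem}\label{thm:chores}
There is a prior-free, polynomial-time TIE mechanism that assigns every chore and is EF with probability $1-o(1)$ whenever $m\ge4n$. If $m\ge n\log^2n$, its output is also fPO with probability $1-o(1)$.
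\end{theorem}
\begin{proof}
\emph{The mechanism.} Assume $n\ge3$ and $m\ge4n$, and divide equally otherwise. Let $g=n$ if $m\ge n\log^2n$, and $g=\lceil n^{0.9}\rceil$ otherwise. The first $n-g$ agents in turn take their three cheapest remaining chores. This leaves a set $J$ of at least $n$ chores for the remaining agents $G$. Let $\varepsilon=1/\log n$ and $\bar d_{ij}=d_{ij}/d_i(J)$, or $0$ if $d_i(J)=0$.

For each sink $s\in G$ and each $i\in G\sm s$, put $p_{ij}=\min_{l\in G\sm\{s,i\}}\bar d_{lj}$. Choose $z_i\in[0,1]^J$ to maximize $\sum_j(p_{ij}-\bar d_{ij})z_{ij}$ subject to $p_i\cdot z_i\le\varepsilon/g$. We take $z_i$ to be supported on the chores she \emph{wins}, those with $\bar d_{ij}<p_{ij}$. Agent $i$ receives
\[\bigl(z_i+(\varepsilon/g-p_i\cdot z_i)\one_J\bigr)/(1+\varepsilon).\]
The winning sets are disjoint, so at most one unit of each chore is assigned. The sink takes the rest. We average over $s$ and round by Lemma~\ref{lem:round}.

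The cost to $i$ is $\frac{d_i(J)}{1+\varepsilon}\bigl(\varepsilon/g-\sum_j(p_{ij}-\bar d_{ij})z_{ij}\bigr)$. Every report yields a vector $z_i$ satisfying the same constraint, so the truthful report is optimal. Pickers and the sink are handled as in Theorem~\ref{thm:tie}.

\emph{The output.} All events below, until the last paragraph, fail with total probability $n^{-\omega(1)}$. By Lemma~\ref{lem:tail}, the totals $d_l(J)$, $l\in G$, are at least $\alpha|J|/4$ and within a factor two of each other. Fix $s$ and $i$, and put
\[Y_j=\min_{l\in G\sm\{s,i\}}d_{lj},\qquad Z=\sum_{j\in J}Y_j\one\{d_{ij}\le2Y_j\}.\]
The chores that $i$ wins cost her at most $2Z$, and their total price is at most $4Z/(\alpha|J|)$.

We claim that $Z\le\alpha\varepsilon|J|/(4g)$. If $g=n$, then $\E Z\le2\beta m\,\E[Y_j^2]=O(m/n^2)$. The claimed bound is $\Omega(\log n)$ and is $\Omega(n/\log n)$ times the mean, so the second inequality of Lemma~\ref{lem:tail} applies. If $g<n$, then every $Y_j$ is at most $\log^2n/g$, and only $O(|J|\log^2n/g)$ chores cost $i$ at most $2\log^2n/g$. Thus $Z=O(|J|\log^4n/g^2)=o(n^{-3/4})$, which is stronger than the claim.

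So the price constraints never bind. Let $A^*$ consist of the picks and give each chore of $J$ to the agent of $G$ with the least $\bar d_{ij}$. Each chore has share at least $(1-1/g)/(1+\varepsilon)$ on its owner in $A^*$, so $A^*$ is output with probability $1-o(1)$. If $g=n$, it minimizes $\sum_id_i(A_i)/d_i(J)$ and is fPO.

\emph{Envy.} Fix distinct $i,k\in G$. With probability $\Omega(1/g)$, a chore has $d_{kj}<1/(4\beta g)$, $d_{ij}\ge1/2$, and $d_{lj}>1/(2\beta g)$ for all other $l\in G$. Such a chore belongs to $A_k^*$. Since $|J|/g\ge\log^2n$, we get $d_i(A_k^*)=\Omega(|J|/g)$ and $|A_k^*|\ge3$. On the other hand, $d_i(A_i^*)\le2Z=o(|J|/g)$. So there is no envy within $G$, which settles the case $g=n$.

Let $g<n$. Each picker chooses among at least $n$ chores, so each of her picks costs at most $\log^2n/n$. Hence every agent has cost at most $n^{-3/4}$. A picker envies no later agent, because each later bundle contains at least three chores that were available to her.

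Finally, the three chores of a picker are independent of the costs of any later agent. By Lemma~\ref{lem:tail}, they cost that agent at most $n^{-3/4}$ with probability $O(n^{-9/4})$. A union bound over $n^2$ pairs completes the proof.
\end{proof}

\section{Impossibility Without Competition}

The positive results rely on each agent being small relative to the market. This cannot be dispensed with, even for mechanisms that know the distribution and may discard items. Mechanisms are assumed to be measurable.

\begin{theorem}\label{thm:neg}
Let $n=2$ and let values be i.i.d.\ uniform on $[0,1]$. For all large $m$, every TIE mechanism fails to output an EF and PO allocation with probability at least $1/1000$. For every $n\ge3$, the same holds for a pairwise continuous distribution satisfying the assumptions of \cite{GNS}.
\end{theorem}

The proof considers agents whose values are negatively correlated, each of whom can pretend to be independent of the other. An efficient mechanism would have to promise them more than there is. This parallels the budget deficit of efficient mechanisms with money \cite{GL}.

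\begin{proof}
\emph{Step 1: every TIE mechanism loses welfare.} Define
\[\varphi(a,b)=\operatorname{median}\Bigl\{\frac{4a-1}3,\ 1-b,\ \frac{4a}3\Bigr\}=1-b-\Bigl(1-b-\frac{4a}3\Bigr)_++\Bigl(\frac{4a}3+b-\frac43\Bigr)_+.\]
For fixed $b$, this is the quantile function of a variable that is uniform with probability $3/4$ and equals $1-b$ otherwise. Let $a,b$ be independent and uniform. Then $(\varphi(a,b),b)$ has the law $\D'$ that is uniform on the square with probability $3/4$ and uniform on the antidiagonal otherwise. As $\D'$ is symmetric, $(a,\varphi(b,a))$ has the same law. Under $\D'$, the larger value has mean $\frac34\cdot\frac23+\frac14\cdot\frac34=\frac{11}{16}$.

Draw $(a_j,b_j)$ independently for all items, and let $x$ be the marginals on the reports $(a,b)$. If the true values are $(\varphi(a_j,b_j),b_j)$, agent 1 could report $a$. If they are $(a_j,\varphi(b_j,a_j))$, agent 2 could report $b$. Neither deviation is profitable, and under $\D'$ the two truthful utilities sum to at most $11m/16$ in expectation. Therefore
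\begin{equation}\label{eq:dev}
\E\sum_j\bigl(\varphi(a_j,b_j)x_{1j}+\varphi(b_j,a_j)x_{2j}\bigr)\le\frac{11m}{16}.
\end{equation}

For $a\ge b$, the median formula gives $\varphi(a,b)\le\frac43a$ and $\varphi(a,b)-\varphi(b,a)\le\frac43(a-b)$. So for $x_1,x_2\ge0$ with $x_1+x_2\le1$,
\[\varphi(a,b)x_1+\varphi(b,a)x_2\ge\varphi(a,b)-\tfrac43(a-ax_1-bx_2).\]
The symmetric inequality holds for $b\ge a$. Let $\Lambda$ be the expected optimal welfare minus the mechanism's expected welfare, under uniform values. The left side of \eqref{eq:dev} is then at least $2mI-\frac43\Lambda$, where $I=\iint_{a>b}\varphi(a,b)\,da\,db$.

Within $a>b$, the two positive parts in $\varphi$ are supported on the triangles with vertices $(0,0),(\frac34,0),(\frac37,\frac37)$ and $(1,1),(1,0),(\frac47,\frac47)$. These have areas $\frac9{56}$ and $\frac3{14}$. Each function is affine on its triangle, equal to $1$ at the first vertex and $0$ at the others. Thus $I=\frac13-\frac3{56}+\frac1{14}=\frac{59}{168}$, and
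\[\Lambda\ge\frac34\Bigl(\frac{59}{84}-\frac{11}{16}\Bigr)m=\frac{5m}{448}.\]

\emph{Step 2: EF and PO allocations lose less.} Giving agent 1 exactly the items with $a_j>4b_j/3$ yields utilities $(\frac14,\frac{13}{32})m+o(m)$ with high probability. The mirror allocation yields $(\frac{13}{32},\frac14)m+o(m)$.

Fix $\zeta>0$, and let $A$ be EF and PO with utilities $(y_1,y_2)m$. Almost surely $A$ discards nothing, so envy-freeness gives $y_i\ge\frac14-o(1)$. Suppose that $\Delta=\frac{21}{32}-y_1-y_2\ge\zeta$. Then $(y_1+\frac\Delta2,y_2+\frac\Delta2)$ is a convex combination of $(\frac14,\frac{13}{32})$ and $(\frac{13}{32},\frac14)$. Mix the two allocations independently across items in these proportions. By Chebyshev's inequality, some outcome gives both agents $(y_i+\frac\Delta2)m-o(m)$, contradicting Pareto optimality.

So with high probability every EF and PO allocation has welfare at least $(\frac{21}{32}-\zeta)m$, while the optimum is $\frac23m+o(m)$. If the mechanism fails with probability $p$, then
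\[\frac5{448}\le\frac\Lambda m\le\frac1{96}+\zeta+\frac23p+o(1).\]
Since $\frac5{448}-\frac1{96}=\frac1{1344}$ and $\zeta$ is arbitrary, $p\ge\frac1{896}-o(1)$, uniformly over mechanisms.

\emph{Step 3: more agents.} With probability $1/2$, let an item have independent uniform values for agents 1 and 2 and value zero for the rest. Otherwise let it have independent uniform values for agents $3,\dots,n$ and value zero for agents 1 and 2. All means are $1/4$, and $\E|v_i/\mu_i-v_k/\mu_k|\ge2/3$ for $i\ne k$. So the two assumptions of \cite{GNS} hold with constants independent of $n$.

Condition on the set $M'$ of items of the first kind and on the values of agents $3,\dots,n$. Padding reports with zeros turns any TIE mechanism into a two-agent TIE mechanism on $M'$, possibly one that discards items. Its output is EF and PO whenever the original output is. With high probability $|M'|\ge m/3$, so the two-agent bound applies.
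\end{proof}

\section{Conclusion and Discussion}

When there are many agents with i.i.d.\ values, truthfulness in expectation, envy-freeness and Pareto optimality can be achieved together, with an optimal order of items and no knowledge of the distribution. With two agents they cannot. Several questions remain open. Our mechanisms use expectations in an essential way; can a mechanism that is truthful ex post be EF and PO with high probability as $n$ grows? Theorem~\ref{thm:corr} needs the prior and gives no explicit bound on $m$; for which correlated distributions do $n\,\mathrm{polylog}\,n$ items suffice? Can Pareto optimality be added for $O(n)$ chores? Finally, we have not optimized the failure probability in Theorem~\ref{thm:main}, which decays slowly, and its best possible rate is unknown.

\end{document}
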